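\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}}
\newcommand{\R}{{\bf R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\vev}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\begin{center}
{\large\bf Supersymmetry breaking in matrix models with general superpotential:\\
the large-$N$ limit at fixed external field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.5cm
\centerline{\bf Abstract}
\vspace*{0.3cm}
{\small
Kuroki and Sugino proposed to detect spontaneous breaking of supersymmetry (SUSY) in matrix models by twisting the fermions, sending the matrix size $N$ to infinity, and then removing the twist $\alpha$. They computed the leading term of the partition function in $A=e^{i\alpha}-1$ and studied its saddle points for a double-well potential. We keep all orders in $A$ and take the limits in the prescribed order, for a polynomial superpotential $W$ of any degree. The broken SUSY implies that the matrix of moments is monotone in the overall coupling, which bounds the cancellations caused by the sign of the fermion determinant. For every real $A\neq0$ and almost all couplings, we prove that the large-$N$ free energy exists and is attained by a unique eigenvalue distribution. As $A\to0$, the free energy and the order parameter vanish if and only if the range of $W'$ contains $[-2,2]$, and the transition is always of third order. The same criterion is proved for real $\alpha$, in the mean over small $\alpha$. In the double-well model, a real field selects vacua outside the known family labeled by filling fractions.
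}

\section{Introduction}

Large-$N$ matrix models are candidates for a nonperturbative definition of superstring theory~\cite{BFSS,IKKT}. One would therefore like to know when they break supersymmetry (SUSY) spontaneously. The question is delicate even in simple models, because the supersymmetric partition function is an analog of the Witten index~\cite{Witten} and vanishes when SUSY is broken.

Kuroki and Sugino~\cite{KS1,KS2} addressed it by twisting the boundary condition of the fermions by $e^{i\alpha}$. In zero dimensions the twist is a fermion mass $A=e^{i\alpha}-1$. Like the magnetic field of a spin system, it must be removed \emph{after} the limit $N\to\infty$. For a superpotential with $W'$ of even degree, they showed by the Nicolai mapping~\cite{Nicolai} that the partition function $Z_N(A)$ starts at order $A^N$, and they computed that coefficient~\cite{KS2}. For $W'=\phi^2-\mu^2$, its saddle points indicate that SUSY is restored when $\mu^2>2$, with a third-order transition at $\mu^2=2$.

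Keeping only the leading coefficient, however, amounts to sending $A\to0$ first. Moreover, the integrand is not positive, and its saddle points can cancel each other. At $A=0$ they cancel completely. Later work on the double-well model obtained planar correlators~\cite{KS3}, instanton effects~\cite{EKSS}, the double-scaled free energy in terms of the Tracy--Widom distribution~\cite{NS}, and correlators at all genera~\cite{KS4}. These papers fix the filling fractions of the two wells, or weight them by a phase put in by hand. The partition function then reduces to a positive Gaussian integral with a hard wall. To our knowledge, the large-$N$ limit of the twisted integral itself has not been controlled for any fixed nonlinear $W'$.

In this paper we do so for polynomials of arbitrary degree. Let $P=W'$ be a real polynomial of degree $p\geq2$, independent of $N$, with positive leading coefficient.\footnote{This is no restriction. Under $(P,A)\to(-P,-A)$, $Z_N$ is multiplied by $(-1)^N$ and the auxiliary field changes sign. All the proofs apply equally to $-A$.} Put
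\begin{equation}
F_N(A)=-\frac1{N^2}\log|Z_N(A)|,\qquad m=\inf_{\lambda\in\R}P(\lambda),
\end{equation}
so that $m=-\infty$ for odd $p$.

For every real $A\neq0$ and almost every $P$, we prove that $F_N(A)$ converges to the minimum $F(A)$ of an explicit functional with a unique minimizer. A real $A$ is a real fugacity for the fermion number, and $A=-2$ is the antiperiodic boundary condition. We then obtain
\begin{equation}
\lim_{A\to0}\,\lim_{N\to\infty}F_N(A)=F_0(m),
\label{main1}
\end{equation}
where $A$ avoids a null set. Here $F_0(m)=0$ for $m\leq-2$, while for $m>-2$
\begin{equation}
F_0(m)=\frac{m^2}3-\frac{m^4}{216}+\frac{m^3+30m}{216}\sqrt{m^2+12}
-\log\frac{\sqrt{m^2+12}-m}6>0 .
\label{F0}
\end{equation}
For real $\alpha$ the integrand is complex, and we prove
\begin{equation}
\lim_{\delta\to0}\,\limsup_{N\to\infty}\,\frac1{2\delta}\int_{-\delta}^{\delta}d\alpha\,
\left|F_N(e^{i\alpha}-1)-F_0(m)\right|=0
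\label{main2}
\end{equation}
for every $P$ of odd degree and almost every $P$ of even degree. In both settings the order parameter $\vev{\frac1N\tr\,iB}$, with $B$ the auxiliary field, tends to $F_0'(m)$ in measure with respect to the couplings. Thus SUSY is broken at large $N$ exactly when $\inf W'>-2$, whatever the number and shape of the wells.

The function (\ref{F0}) itself is known. It is the rate function of Dean and Majumdar for Gaussian matrices with a wall~\cite{DM}, and at $m=-\mu^2$ it is the saddle-point value found in~\cite{KS2}. What is new is the solution at nonzero field, and the proof that $F_0$ governs the full twisted integral for a general superpotential. The main step is a monotonicity identity at finite $N$. We use it in the way that monotonicity is used in Wegner's estimate for disordered systems~\cite{Wegner}. The other tools are the Coulomb-gas bounds of Ben Arous and Guionnet~\cite{BAG}, which have been extended to modified Vandermonde factors in~\cite{BLTW}, and classical estimates for analytic functions~\cite{Levin,Loomis}.

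The plan of the paper is the following. In section~\ref{sec:finite}, we resum the expansion in $A$ and bound the cancellations at finite $N$. In section~\ref{sec:real}, we solve the model at large $N$ for real $A$, turn off the field, and work out the double-well case. Section~\ref{sec:phase} treats real $\alpha$ and the order parameters, and section~\ref{sec:summary} contains a summary. The two auxiliary estimates are proved in appendices~\ref{app:gas} and~\ref{app:analytic}. Throughout, $C$ denotes constants independent of $N$.

\section{Nicolai mapping to all orders in the external field}
\label{sec:finite}

\subsection{The model}

The action of~\cite{KS1,KS2} is
\begin{equation}
S=N\tr\left[\frac12B^2+iBP(\phi)+\bar\psi\,QP(\phi)+A\bar\psi\psi\right],\qquad
P(\phi)=\sum_{k=0}^pg_k\phi^k .
\end{equation}
Here $B,\phi$ are $N\times N$ Hermitian matrices and $\psi,\bar\psi$ are Grassmann matrices. The SUSY acts as $Q\phi=\psi$, $Q\bar\psi=-iB$, $Q\psi=QB=0$, and only the last term breaks it. We regard $A$ as a complex parameter. After integration over everything but the eigenvalues of $\phi$, the partition function is~\cite{KS2}
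\begin{equation}
Z_N(A)=\tilde C_N\int_{\R^N}\prod_{i=1}^N\left(d\lambda_i\,\Lambda'(\lambda_i)\,e^{-\frac N2P(\lambda_i)^2}\right)
\prod_{i>j}\left(\Lambda(\lambda_i)-\Lambda(\lambda_j)\right)^2,
\label{Z}
\end{equation}
where $\Lambda(\lambda)=P(\lambda)+A\lambda$ is the Nicolai mapping. The constant $\tilde C_N$ normalizes the Gaussian model:
\begin{equation}
\tilde C_N^{-1}=(2\pi)^{N/2}N^{-N^2/2}\prod_{k=1}^Nk!,\qquad
\log\tilde C_N=\frac34N^2+\cO(N\log N).
\label{CN}
\end{equation}
Expanding the two Vandermonde determinants gives
\begin{equation}
Z_N(A)=\tilde C_N\,N!\det_{0\leq j,k<N}\cL(y^{j+k}),\qquad
\cL(q)\equiv\int d\lambda\,q(\Lambda)\,\Lambda'\,e^{-\frac N2P^2},
\label{Hankel}
\end{equation}
where $q(y)$ is any polynomial. For odd $p$ and $A=0$, we have $\cL(q)=\int dx\,q(x)e^{-Nx^2/2}$, and hence $Z_N(0)=1$.

\subsection{Resummation of the expansion in $A$}

Let $p$ be even, and put $J(\lambda)=\int_{P(\lambda)}^\infty dx\,q(x+A\lambda)\,e^{-Nx^2/2}$. Differentiating and then integrating by parts in $x$, we find
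\begin{equation}
J'(\lambda)=-q(\Lambda)\,\Lambda'\,e^{-\frac N2P^2}
+NA\int_{P(\lambda)}^\infty dx\,q(x+A\lambda)\,x\,e^{-\frac N2x^2}.
\end{equation}
Since $J(\pm\infty)=0$, the $\lambda$-integral of the last term equals $\cL(q)$. Inserting this into (\ref{Hankel}), we obtain for every complex $A$
\begin{equation}
Z_N(A)=\tilde C_N(NA)^N\!\!\int\limits_{x_i>P(\lambda_i)}\prod_{i=1}^N
\left(d\lambda_i\,dx_i\,x_i\,e^{-\frac N2x_i^2}\right)
\prod_{i>j}\left(x_i-x_j+A(\lambda_i-\lambda_j)\right)^2 .
\label{allorders}
\end{equation}
The superpotential now enters only through the domain of integration, and no branches of the inverse mapping are needed. Setting $A=0$ in the last product gives the leading coefficient computed in~\cite{KS2}. Expanding that product gives all the higher ones.

If $P\geq0$, formula (\ref{allorders}) shows that $Z_N(A)/A^N>0$ for all real $A$. In general this quantity has zeros. For $P=\phi^2-\mu^2$, $N=2$ and $A=0$, it is positive at $\mu^2=0$, whereas it was found to be negative at $\mu^2=1$ in~\cite{KS2}. A lower bound on $|Z_N|$ must therefore exclude some couplings.

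\subsection{Monotonicity and a bound on cancellations}
\label{sec:mono}

For real $A$, we compare $Z_N$ with the positive integral
\begin{equation}
Y_N(A)=\tilde C_N\int_{\R^N}\prod_{i=1}^N\left(d\lambda_i\,P(\lambda_i)^2\,e^{-\frac N2P(\lambda_i)^2}\right)
\prod_{i>j}\left(\Lambda(\lambda_i)-\Lambda(\lambda_j)\right)^2 .
\label{Y}
\end{equation}
We call the pair $(P,A)$ \emph{regular} if
\begin{equation}
\left|Z_N(A)/A^N\right|\geq N^{-5N}\,Y_N(A)\qquad\mbox{for all sufficiently large $N$}.
\label{regular}
\end{equation}
At $A=0$ the left side means its limit. This limit is infinite for odd $p$, so that $(P,0)$ is then always regular. We now show that \emph{for every $P$ and every real $A$, the pair $(gP,A)$ is regular for almost every $g>0$.} We may assume that $A\neq0$ or that $p$ is even.

\paragraph{Monotonicity}
Replace $P$ by $e^sP$ with $A$ fixed, and denote $\partial/\partial s$ by a dot. We keep writing $P$ for the rescaled polynomial, so that $\dot P=\dot\Lambda=P$. The variation of $q(\Lambda)\Lambda'$ is the total derivative $\partial_\lambda[q(\Lambda)P]$. An integration by parts gives
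\begin{equation}
\dot\cL(q)=N\int d\lambda\,q(\Lambda)\,P^2\,(P'-\Lambda')\,e^{-\frac N2P^2}
=-NA\int d\lambda\,q(\Lambda)\,P^2\,e^{-\frac N2P^2}.
\label{Ward}
\end{equation}
At $A=0$ this expresses the independence of the index from the coupling. What matters here is that the breaking term has a definite sign. Define real symmetric matrices by
\begin{equation}
H_{jk}=\frac{\cL(y^{j+k})}{NA},\qquad
G_{jk}=\int d\lambda\,\Lambda^{j+k}P^2e^{-\frac N2P^2}\qquad(0\leq j,k<N).
\end{equation}
For even $p$, $H$ is a polynomial in $A$ and is also defined at $A=0$. The matrix $G$ is a Gram matrix, hence positive definite, and
\begin{equation}
\dot H=-G,\qquad Z_N/A^N=\tilde C_N\,N!\,N^N\det H,\qquad Y_N=\tilde C_N\,N!\det G .
\label{HG}
\end{equation}

Since $H$ is real analytic in $s$, its eigenvalues $\eta_j(s)$ and an orthonormal basis of eigenvectors $v_j(s)$ can be chosen analytic, by Rellich's theorem~\cite{Kato}. Then $\dot\eta_j=-v_j^TGv_j<0$. Hadamard's inequality in the basis $\{v_j\}$ reads $\det G\leq\prod_j|\dot\eta_j|$, and so
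\begin{equation}
\frac{|\det H|}{\det G}\geq\prod_{j=1}^N\left|\frac{\eta_j}{\dot\eta_j}\right| .
\label{Hadamard}
\end{equation}

\paragraph{Crude bounds}
Restrict $s$ to a bounded interval. Because $(1+|\Lambda|)^2e^{-P^2/4}\leq C$, we have $\|G\|,\|H\|\leq e^{CN}$. For $H$ at $A=0$, use the maximum principle on $|A|\leq1$.

Next choose a unit interval of $\lambda$ on which $P\geq1$ and $\Lambda'\geq1$, and restrict all the integrals in (\ref{Y}) to it. There $|\Lambda(\lambda_i)-\Lambda(\lambda_j)|\geq|\lambda_i-\lambda_j|$, and Jensen's inequality gives $\det G\geq e^{-CN^2}$. The smallest eigenvalue of $G$ is at least $\det G/\|G\|^{N-1}$. Hence
\begin{equation}
|\eta_j|\leq R,\qquad-\dot\eta_j\geq1/R,\qquad R=e^{CN^2}.
\end{equation}

\paragraph{Exceptional couplings}
The set of $s$ with $|\eta_j|<N^{-3}/R$ has length at most $2N^{-3}$. On its complement, the monotonicity of $\eta_j$ gives
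\begin{equation}
\int ds\left|\frac{\dot\eta_j}{\eta_j}\right|\leq2\log(N^3R^2)\leq CN^2 .
\end{equation}
Thus $|\dot\eta_j|>N^6|\eta_j|$ holds only on a set of length at most $2N^{-3}+CN^{-4}$. The union of these sets over $j$ has length $\cO(N^{-2})$. Outside it, (\ref{HG}) and (\ref{Hadamard}) give the inequality in (\ref{regular}). Since $\sum_NN^{-2}<\infty$, the Borel--Cantelli lemma shows that almost every $s$ is exceptional for only finitely many $N$. This proves the claim.

By Fubini's theorem, for each real $A$ the pair $(P,A)$ is regular for almost every $(g_0,\cdots,g_p)$. Likewise, almost every $P$ is regular for almost every real $A$.

\section{Large-$N$ limit at fixed real $A$}
\label{sec:real}

\subsection{Free energy}

For a probability measure $\rho$ on $\R$, put
\begin{equation}
E_A(\rho)=\frac12\int P^2d\rho-\iint\log|\Lambda(\lambda)-\Lambda(\xi)|\,d\rho(\lambda)d\rho(\xi)-\frac34,
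\qquad F(A)=\min_\rho E_A(\rho).
\label{E}
\end{equation}
Appendix~\ref{app:gas} gives two estimates. First, for any $A_0$ and $\epsilon>0$, there is a complex neighborhood of $A_0$ on which
\begin{equation}
N^{-2}\log|Z_N(A)|\leq-F(A_0)+\epsilon
\label{upper}
\end{equation}
for all large $N$. Second, for real $A$,
\begin{equation}
\liminf_{N\to\infty}N^{-2}\log Y_N(A)\geq-F(A).
\label{lower}
\end{equation}
The factor $|A|^NN^{-5N}$ arising from (\ref{regular}) is negligible on the scale $e^{N^2}$. We conclude that
\begin{equation}
\lim_{N\to\infty}F_N(A)=F(A)\qquad\mbox{for every regular pair $(P,A)$ with $A\neq0$}.
\label{fixedA}
\end{equation}
Note that $A$ need not be small.

\paragraph{Uniqueness of the vacuum}
Let $A\neq0$ be real. On the range of $\Lambda$, define
\begin{equation}
V_A(y)=\min_{\lambda\in\R:\ \Lambda(\lambda)=y}\frac12P(\lambda)^2
=\min_{\lambda\in\R:\ \Lambda(\lambda)=y}\frac12(y-A\lambda)^2 .
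\label{VA}
\end{equation}
If $\nu$ is the image of $\rho$ under $\Lambda$, the double integral in (\ref{E}) depends only on $\nu$. Also $\frac12\int P^2d\rho\geq\int V_Ad\nu$, with equality exactly when $\rho$ is carried by roots attaining the minimum in (\ref{VA}). Therefore
\begin{equation}
F(A)=\min_\nu\left[\int V_A\,d\nu-\iint\log|y-y'|\,d\nu(y)d\nu(y')-\frac34\right].
\label{onematrix}
\end{equation}
This is the planar free energy of a bosonic one-matrix model. The potential $V_A$ is lower semicontinuous and grows quadratically, so there is a unique minimizer $\nu_A$~\cite[Theorem I.1.3]{ST}. It has finite energy and hence no atoms.

Suppose that two distinct roots $\lambda,\xi$ attain the minimum in (\ref{VA}). Since $P(\lambda)-P(\xi)=-A(\lambda-\xi)\neq0$, we must have $P(\lambda)=-P(\xi)$, that is, $2y=A(\lambda+\xi)$. Let $\xi_1(y),\cdots,\xi_p(y)$ be all the complex roots of $\Lambda=y$. By symmetry, $\prod_{a<b}\left(2y-A(\xi_a+\xi_b)\right)$ is a polynomial in $y$. It is not identically zero, because $\xi_a=\cO(|y|^{1/p})$ at large $y$. Ties thus occur at only finitely many $y$.

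Consequently $E_A$ has a \emph{unique} minimizer $\rho_A$. It is obtained from $\nu_A$ by placing each $y$ at its minimizing root.

\subsection{Turning off the external field}

\paragraph{Gaussian model with a wall}
At $A=0$ we have $E_0(\rho)=I(\nu)$, where $\nu$ is the image of $\rho$ under $P$ and
\begin{equation}
I(\nu)=\frac12\int x^2d\nu-\iint\log|x-x'|\,d\nu(x)d\nu(x')-\frac34 .
\end{equation}
The only constraint is that $\nu$ is supported in $x\geq m$. For $m\leq-2$, the minimizer $\sigma_m$ is the semicircle law $\frac1{2\pi}\sqrt{4-x^2}\,dx$. For $m>-2$ it is~\cite{DM}
\begin{equation}
d\sigma_m=\frac{x+\ell/2}{2\pi}\sqrt{\frac{m+\ell-x}{x-m}}\,dx\quad(m<x<m+\ell),\qquad
\ell=\frac23\left(\sqrt{m^2+12}-m\right).
\end{equation}
Indeed, its resolvent is $\frac12\bigl[z-(z+\frac\ell2)\sqrt{(z-m-\ell)/(z-m)}\bigr]$, so the effective potential is constant on the support and increases to its right. The minimum value is the function (\ref{F0})~\cite{DM,KS2}, and thus $F(0)=F_0(m)$. Translation, and dilation about the wall, give for $m>-2$
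\begin{equation}
\int x\,d\sigma_m=F_0'(m)=\frac{(16-\ell^2)^2}{64\,\ell}>0,\qquad
\int x^2d\sigma_m=1+mF_0'(m).
\label{moments}
\end{equation}
In particular $F_0(m)=\frac1{12}(m+2)^3+\cO((m+2)^4)$ just above $m=-2$, so the transition is of third order.

\paragraph{The limits $A\to\pm0$}
Let $m_A=\inf\Lambda$. Then $m_A=m+\cO(A)$ for even $p$, and $m_A=-\infty$ for odd $p$. With $\pm$ the sign of $A$, write
\begin{equation}
V_A(y)=\frac12y^2-|A|\,h_A(y),\qquad
h_A(y)=\max_{\Lambda(\lambda)=y}\left(\pm y\lambda-\frac12|A|\lambda^2\right).
\end{equation}
For $|A|\leq1$ the roots satisfy $|\lambda|\leq C(1+|y|^{1/2})$, so $|h_A|\leq C(1+|y|^{3/2})$. Using $\sigma_{m_A}$ as a trial measure in (\ref{onematrix}), we have
\begin{equation}
F_0(m_A)-|A|\!\int\! h_A\,d\nu_A\;\leq\;I(\nu_A)-|A|\!\int\! h_A\,d\nu_A=F(A)\;\leq\;F_0(m_A)-|A|\!\int\! h_A\,d\sigma_{m_A}.
\label{sandwich}
\end{equation}
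Since $I(\nu)\geq\frac14\int y^2d\nu-C$, the second moments of $\nu_A$ stay bounded as $A\to0$. Hence $F(A)\to F_0(m)$, which together with (\ref{fixedA}) proves (\ref{main1}). It also follows that $I(\nu_A)\to F_0(m)$. By the lower semicontinuity of $I$ and the uniqueness of $\sigma_m$, $\nu_A$ converges weakly to $\sigma_m$. The second moments converge as well, by the argument below (\ref{kbound}).

For $x\neq0$ in the range of $P$, let $\lambda_\pm(x)$ be the real root of $P(\lambda)=x$ that maximizes $\pm x\lambda$. Thus $\lambda_+(x)$ is the largest root for $x>0$ and the smallest for $x<0$, and $\lambda_-(x)$ is the opposite choice. Suppose that $x$ is not a critical value of $P$. As $(y,A)\to(x,\pm0)$, the real roots of $\Lambda=y$ converge to those of $P=x$. The minimizing root in (\ref{VA}) then tends to $\lambda_\pm(x)$, and $h_A(y)\to\pm x\lambda_\pm(x)$.

The finitely many excluded values of $x$ carry no mass of $\sigma_m$, and the bounded second moments make $h_A$ uniformly integrable. The integrals of $h_A$ in (\ref{sandwich}) therefore have the same limit, and we obtain as $A\to\pm0$
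\begin{align}
&\rho_A\to\rho_\pm\equiv\mbox{the image of $\sigma_m$ under $\lambda_\pm$},
\label{selected}\\
&F(A)=F_0(m_A)-A\int x\,\lambda_\pm(x)\,d\sigma_m(x)+o(A).
\label{slope}
\end{align}

Let $D(x)$ be the distance between the largest and smallest real roots of $P=x$. The function $m_A$ is concave in $A$, and $F_0$ is nondecreasing and continuously differentiable. Hence (\ref{slope}) implies
\begin{equation}
F(A)+F(-A)-2F(0)\leq-|A|\int|x|\,D(x)\,d\sigma_m(x)+o(A).
\end{equation}
For every $P$ of even degree the integral is positive, and $F$ has a cusp at $A=0$. The large-$N$ free energy thus has no power series in $A$, although $Z_N(A)$ is a polynomial.

\subsection{Example: double-well potential}

Let $P=\phi^2-\mu^2$ with $\mu^2\in\R$. A rescaling of $\lambda$ maps the pair $(g(\phi^2-\mu^2),A)$ to $(\phi^2-g\mu^2,A/\sqrt g)$ and preserves (\ref{regular}). By section~\ref{sec:mono}, the model is regular for almost every $(\mu^2,A)$, and at $A=0$ for almost every $\mu^2$. Its free energy at fixed real $A$ is (\ref{onematrix}) with
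\begin{equation}
V_A(y)=\frac12\left(\left|y+\frac{A^2}2\right|-|A|\sqrt{y+\mu^2+\frac{A^2}4}\right)^2,\qquad
y\geq m_A=-\mu^2-\frac{A^2}4 .
\end{equation}
For small $A$,
\begin{equation}
F(A)=F_0(-\mu^2)-|A|\int|x|\sqrt{x+\mu^2}\,d\sigma_{-\mu^2}(x)+o(A).
\end{equation}
This establishes the transition at $\mu^2=2$ in the prescribed order of limits.

The eigenvalue distributions, on the other hand, differ from those considered before. For $\mu^2>2$ and $\mu>0$, (\ref{selected}) gives
\begin{equation}
d\rho_+=\frac{|\lambda|}\pi\sqrt{4-(\lambda^2-\mu^2)^2}\,d\lambda\quad\mbox{on}\quad
\left[-\mu,-\sqrt{\mu^2-2}\right]\cup\left[\mu,\sqrt{\mu^2+2}\right],
\end{equation}
and $\rho_-$ is its mirror image. The eigenvalues fill only the right half of each well. The solutions of~\cite{KS1,KS3} divide every value of $P$ between the wells in one fixed ratio, so $\rho_\pm$ are not among them. For $\mu^2\leq0$, $\rho_+$ is supported in $\lambda\geq0$, where it is twice the symmetric one-cut density of~\cite{KS2}. All these distributions have the same image under $P$ and are degenerate at $A=0$. A real field lifts the degeneracy.

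\section{Large-$N$ limit for real $\alpha$ and order parameters}
\label{sec:phase}

For complex $A$ the matrix $G$ is no longer positive, and we use analyticity to carry the lower bound away from $A=0$. Let $\Phi$ be analytic on $|z|\leq8$, with $\Phi(0)=1$ and $|\Phi|\leq e^K$. Appendix~\ref{app:analytic} shows that, with an absolute constant $C$,
\begin{align}
&\int_{-1}^1dx\,\bigl|\log|\Phi(x)|\bigr|\leq CK,
\label{L1}\\
&{\rm length}\left\{x\in[-1,1]:\ |\Phi'(x)/\Phi(x)|>\tau\right\}\leq CK/\tau\qquad(\tau>0).
\label{weak}
\end{align}

\subsection{Free energy}

Assume that $(P,0)$ is regular. Define the polynomial $\hat Z_N(A)$ to be $Z_N(A)/A^N$ for even $p$ and $Z_N(A)$ for odd $p$. We have
\begin{equation}
\liminf_{N\to\infty}N^{-2}\log|\hat Z_N(0)|\geq-F_0(m).
\label{center}
\end{equation}
For even $p$ this follows from (\ref{regular}) and (\ref{lower}). For odd $p$ it follows from $Z_N(0)=1$.

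Fix $\epsilon>0$. By (\ref{upper}) at $A_0=0$, there is a disk $|A|\leq a$ on which $N^{-2}\log|Z_N|\leq-F_0(m)+\epsilon$ for large $N$. The maximum principle, applied to $\hat Z_N$, gives on the same disk
\begin{equation}
N^{-2}\log|\hat Z_N(A)|\leq-F_0(m)+\epsilon+N^{-1}|\log a| .
\label{disk}
\end{equation}
Since $\epsilon$ is arbitrary, $N^{-2}\log|\hat Z_N(0)|$ converges to $-F_0(m)$.

Now take any $\delta>0$ with $e^{8\delta}-1\leq a$, and set
\begin{equation}
\Phi(z)=\hat Z_N(e^{i\delta z}-1)/\hat Z_N(0).
\end{equation}
By (\ref{center}) and (\ref{disk}), we may take $K=2\epsilon N^2$ for large $N$. Then (\ref{L1}) yields
\begin{equation}
\limsup_{N\to\infty}\frac1{2\delta}\int_{-\delta}^\delta d\alpha
\left|N^{-2}\log|\hat Z_N(e^{i\alpha}-1)|+F_0(m)\right|\leq C\epsilon .
\end{equation}
Replacing $\hat Z_N$ by $Z_N$ changes the integrand by at most $N^{-1}\bigl|\log|e^{i\alpha}-1|\bigr|$, whose integral tends to zero. This proves (\ref{main2}).

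\subsection{Order parameters}

Expectation values can have poles at the zeros of $Z_N$, so we study their convergence in measure. We write $[x]=\min(1,|x|)$ and denote the average over an interval by $\Av$.

\paragraph{Response to a small source}
Let $f$ be real and continuous with $|f|\leq C(1+P^2)$. Add $tN\tr f(\phi)$ to the action, and denote the partition function and the expectation values by $Z_N(A,t)$ and $\vev{\cdot}_{A,t}$. Let $(P,A_0)$ be regular. We consider two cases:
\begin{itemize}
\item[(a)] $A_0\neq0$, and $\bar f\equiv\int f\,d\rho_{A_0}$;
\item[(b)] $A_0=0$, $f=\varphi(P)$ with $\varphi$ continuous, and $\bar f\equiv\int\varphi\,d\sigma_m$.
\end{itemize}
In both cases, every minimizer of $E_{A_0}$ gives $\int f\,d\rho=\bar f$, so (\ref{tangent}) applies.

For small $r>0$, cover the disk $|t|\leq8r$ by finitely many of the neighborhoods in (\ref{uppert}), with $\epsilon=r^2$. Together with (\ref{tangent}), this gives
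\begin{equation}
N^{-2}\log\left|e^{N^2t\bar f}Z_N(A,t)\right|\leq-F(A_0)+r\kappa(r),\qquad\kappa(r)\to0\quad(r\to0).
\end{equation}
The bound holds on that disk, for large $N$ and for $A$ in an $r$-dependent neighborhood of $A_0$. For the function $\Phi(z)=e^{N^2rz\bar f}Z_N(A,rz)/Z_N(A)$, we therefore have
\begin{equation}
K=N^2\bigl(r\kappa(r)+|F_N(A)-F(A_0)|\bigr),\qquad
\frac{\Phi'(z)}{\Phi(z)}=N^2r\left(\bar f-\vev{\tfrac1N\tr f}_{A,rz}\right).
\end{equation}
Applying (\ref{weak}) with $\tau=N^2r\gamma$, we find for every $\gamma>0$
\begin{equation}
\Av_{|t|<r}\left[\vev{\tfrac1N\tr f}_{A,t}-\bar f\,\right]
\leq\gamma+\frac C\gamma\left(\kappa(r)+\frac{|F_N(A)-F(A_0)|}r\right).
\end{equation}
In case (a), set $A=A_0$ and use (\ref{fixedA}). In case (b), set $A=e^{i\alpha}-1$, average over $\alpha$, and use (\ref{main2}). The results are, respectively,
\begin{align}
&\lim_{r\to0}\,\limsup_{N\to\infty}\,\Av_{|t|<r}\left[\vev{\tfrac1N\tr f}_{A_0,t}-\bar f\,\right]=0,
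\label{responsea}\\
&\lim_{r\to0}\,\limsup_{\delta\to0}\,\limsup_{N\to\infty}\,\Av_{|\alpha|<\delta}\,\Av_{|t|<r}
\left[\vev{\tfrac1N\tr f}_{e^{i\alpha}-1,\,t}-\bar f\,\right]=0 .
\label{responseb}
\end{align}
In this sense $\rho_A$ is the eigenvalue distribution of $\phi$ at real $A\neq0$. For either kind of field, $\sigma_m$ is the eigenvalue distribution of $W'(\phi)$ after the field is turned off.

\paragraph{Auxiliary field}
The Gaussian integral over $B$ gives $\vev{\frac1N\tr\,iB}=\vev{\frac1N\tr P}$ and $\vev{\frac1N\tr B^2}=1-\vev{\frac1N\tr P^2}$. Take $f=P$ and $f=P^2$, and use (\ref{moments}). In the above limits, followed by $A_0\to0$ in case (a), both expectation values tend to zero for $m\leq-2$. For $m>-2$,
\begin{equation}
\vev{\tfrac1N\tr\,iB}\to F_0'(m)=\frac{(16-\ell^2)^2}{64\,\ell}>0,\qquad
\vev{\tfrac1N\tr B^2}\to-mF_0'(m).
\end{equation}

For $\tr B$, the source can be eliminated. When $f=P$, it is equivalent to the shift $g_0\to g_0+t$, which leaves the fermion determinant unchanged and sends $m$ to $m+t$. More precisely, $\vev{\frac1N\tr P}_{A,t}+t$ equals $\vev{\frac1N\tr\,iB}$ in the shifted model without a source.

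Let $\cal K$ be a compact set of couplings with $g_p>0$. Integrate (\ref{responseb}) over a slightly larger set. The integrand is bounded, so Fatou's lemma applies to the upper limits. By the translation invariance of $dg_0$ and the continuity of $F_0'$, the average over $t$ is absorbed into the $g_0$-integral. We arrive at
\begin{equation}
\lim_{\delta\to0}\,\limsup_{N\to\infty}\int_{\cal K}dg_0\cdots dg_p\,\Av_{|\alpha|<\delta}
\left[\vev{\tfrac1N\tr\,iB}_{e^{i\alpha}-1,\,0}-F_0'(m)\right]=0 .
\end{equation}
The same argument applies to (\ref{responsea}), since $\int P\,d\rho_A$ is continuous in $g_0$ by the proof of (\ref{tangent}). At fixed real $A\neq0$, it shows that $\vev{\frac1N\tr\,iB}$ converges in measure on $\cal K$ to $\int P\,d\rho_A$. This in turn tends to $F_0'(m)$ as $A\to0$.

\section{Summary and discussion}
\label{sec:summary}

First, we obtained the formula (\ref{allorders}), which contains all orders in the external field at finite $N$. From the identity (\ref{Ward}) we deduced that, for real $A\neq0$ and almost all couplings, the sign of the fermion determinant does not affect the free energy at order $N^2$.

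Second, we took the large-$N$ limit at fixed real $A$. The model reduces to a bosonic one with the potential (\ref{VA}) and has a unique vacuum. When the field is removed, the free energy and the order parameter depend on the superpotential only through $\inf W'$. For odd degree they vanish. For even degree they vanish precisely when $\inf W'\leq-2$, although the index is zero at every $N$. In particular, classical supersymmetric vacua do not suffice for restoration: for $-2<\inf W'\leq0$ they exist and SUSY is broken.

Third, we extended the criterion to real $\alpha$ by analyticity.

Several questions remain. We have not decided whether the exceptional null set of couplings matters for the free energy. For real $\alpha$, our result is an average over small $\alpha$, and it determines the distribution of $W'(\phi)$ but not that of $\phi$. The operators $\tr B^n$ with $n\geq3$ grow too fast for the source argument and are not covered. Finally, the double scaling limit of~\cite{EKSS,NS} is taken at fixed filling fractions. It would be interesting to study it in the vacua $\rho_\pm$ selected by the field.

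\appendix

\section{Coulomb-gas estimates}
\label{app:gas}

We adapt the argument of~\cite{BAG}. Let $f$ be as in section~\ref{sec:phase}. For small real $t$, put $U_t=\frac12P^2+tf$ and
\begin{equation}
k(\lambda,\xi)=\frac12\left(U_t(\lambda)+U_t(\xi)\right)-\log|\Lambda(\lambda)-\Lambda(\xi)| .
\end{equation}
Let $F(A,t)$ be the minimum of $\iint k\,d\rho\,d\rho-\frac34=E_A(\rho)+t\int f\,d\rho$. For bounded complex $A$ and small $t$,
\begin{equation}
k(\lambda,\xi)\geq\frac18\left(P(\lambda)^2+P(\xi)^2\right)-C .
\label{kbound}
\end{equation}
The functional is therefore lower semicontinuous with weakly compact sublevel sets, and minimizers exist. Any minimizing sequence for $E_A$ has a subsequence converging weakly to a minimizer. Both $\frac18\int P^2d\rho$ and $E_A-\frac18\int P^2d\rho$ are lower semicontinuous, and their sum converges to its value at the limit. Each of them therefore does so too. It follows that $\int f\,d\rho$ also converges along the subsequence.

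\paragraph{Dependence on the source}
Suppose that all minimizers of $E_A$ give $\int f\,d\rho=\bar f$, and let $\rho_t$ be a minimizer with source $t$. Comparison with a minimizer of $E_A$, together with (\ref{kbound}), shows that $\int P^2d\rho_t$ is bounded and that $E_A(\rho_t)\to F(A)$ as $t\to0$. Hence $\int f\,d\rho_t\to\bar f$, and
\begin{equation}
F(A,t)\geq F(A)+t\int f\,d\rho_t=F(A)+t\bar f+o(t).
\label{tangent}
\end{equation}

\paragraph{Upper bound}
The modulus of the integrand of $Z_N(A,t)$ depends on $t$ only through $\re t$, so let $t$ be real. This modulus equals
$e^{-\sum_{i\neq j}k(\lambda_i,\lambda_j)}\prod_i|\Lambda'(\lambda_i)|e^{-U_t(\lambda_i)}$.
Put $k_M=\min(k,M)$ and $e_M=\inf_\rho\iint k_M\,d\rho\,d\rho$. Taking $\rho=\frac1N\sum_i\delta_{\lambda_i}$ shows that $\sum_{i\neq j}k(\lambda_i,\lambda_j)\geq N^2e_M-NM$. Thus
\begin{equation}
|Z_N(A,t)|\leq\tilde C_N\,e^{-N^2e_M+NM}\left(\int d\lambda\,|\Lambda'|\,e^{-U_t}\right)^N .
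\end{equation}

By (\ref{kbound}), $k_M=M$ outside a compact set. It follows that $k_M$ depends continuously on $(A,t)$ in the supremum norm, so $e_M$ is continuous in $(A,t)$. It also follows that $\iint k_M$ is a continuous functional on the compact space of probability measures on $\R\cup\{\infty\}$. These functionals increase with $M$, so their minima increase to the minimum of the limit. That minimum is $F(A,t)+\frac34$, since mass at $\infty$ costs infinite energy.

Given $\epsilon>0$, a complex $A_0$ and a small complex $t_0$, we first choose $M$ large and then use the continuity of $e_M$ and (\ref{CN}). On a neighborhood of $(A_0,t_0)$ and for large $N$, this gives
\begin{equation}
N^{-2}\log|Z_N(A,t)|\leq-F(A_0,\re t_0)+\epsilon .
\label{uppert}
\end{equation}
The case $t=t_0=0$ is (\ref{upper}).

\paragraph{Lower bound}
Let $A$ be real, and let $\rho$ have compact support and a bounded density $\varrho$. Jensen's inequality for the product measure $\rho^{\otimes N}$ gives
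\begin{equation}
\log\frac{Y_N}{\tilde C_N}\geq N(N-1)\iint\log|\Lambda(\lambda)-\Lambda(\xi)|\,d\rho\,d\rho
-\frac{N^2}2\int P^2d\rho+N\int\log\frac{P^2}\varrho\,d\rho .
\end{equation}
The last integral is finite, so $\liminf N^{-2}\log Y_N\geq-E_A(\rho)$. It remains to show that such measures approach the minimum of $E_A$.

A minimizer has no atoms. Restrict it to compact sets that increase to the complement of the zeros of $\Lambda'$, and normalize. By monotone convergence, $E_A$ tends to $F(A)$. On one of these compact sets, and for $|u|\leq\eta$ with $\eta$ small, let $T_u$ be the map near the identity with $\Lambda(T_u\lambda)=\Lambda(\lambda)+u$. Average the images of the measure under $T_u$ uniformly over $u$. The result has compact support and a density at most $C/\eta$. Its image under $\Lambda$ is an average of translates of the original image. Since $\iint\log|y-y'|$ is concave on probability measures and translation invariant~\cite{ST}, the double integral in (\ref{E}) does not decrease. The term $\int P^2d\rho$ changes by $\cO(\eta)$. Letting $\eta\to0$ proves (\ref{lower}).

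\section{Estimates for analytic functions}
\label{app:analytic}

The bounds (\ref{L1}) and (\ref{weak}) are variants of Cartan's minimum-modulus estimate~\cite{Levin} and of the Boole--Loomis lemma~\cite{Loomis}. We include short proofs.

Let $z_1,\cdots,z_n$ be the zeros of $\Phi$ in $|z|<4$. Jensen's formula gives $n\leq K/\log2$. In that disk write
\begin{equation}
\Phi=e^{\chi}\prod_{j=1}^nb_j,\qquad b_j(z)=\frac{4(z-z_j)}{16-\bar z_jz}.
\end{equation}
The maximum principle gives $\re\chi\leq K$, and $\Phi(0)=1$ gives $\re\chi(0)\geq0$. Harnack's inequality for $K-\re\chi$ then shows that $|\re\chi|+|\chi'|\leq CK$ on $|z|\leq1$. Since $\int_{-1}^1\bigl|\log|b_j|\bigr|\,dx\leq C$ uniformly in $z_j$, we obtain (\ref{L1}).

On $[-1,1]$ we also have $\Phi'/\Phi=\sum_j(x-z_j)^{-1}+\cO(K)$. Let $w(z)=i\sum(z-z_j)^{-1}$, where the sum runs over the $n_-$ zeros with ${\rm Im}\,z_j\leq0$. Then $\re w\geq0$ in the upper half-plane. The rational function $w/(\tau+w)$ therefore has no poles in the closed upper half-plane, and it behaves as $in_-/(\tau z)$ at infinity. Closing the contour gives
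\begin{equation}
\int_{-\infty}^\infty dx\,\re\frac w{\tau+w}=\frac{\pi n_-}\tau .
\end{equation}
The integrand is nonnegative, and it is at least $\frac12$ where $|w|\geq\tau$. That set thus has length at most $2\pi n_-/\tau$. The remaining zeros are treated by complex conjugation. This proves (\ref{weak}) when $\tau$ exceeds a fixed multiple of $K$. For smaller $\tau$, (\ref{weak}) holds trivially once $C$ is large enough.

\begin{thebibliography}{99}
{\small
\bibitem{BFSS} T.~Banks, W.~Fischler, S.~H.~Shenker and L.~Susskind, ``M theory as a matrix model: A conjecture,'' Phys.\ Rev.\ D {\bf 55} (1997) 5112.

\bibitem{IKKT} N.~Ishibashi, H.~Kawai, Y.~Kitazawa and A.~Tsuchiya, ``A large-$N$ reduced model as superstring,'' Nucl.\ Phys.\ B {\bf 498} (1997) 467.

\bibitem{Witten} E.~Witten, ``Constraints on supersymmetry breaking,'' Nucl.\ Phys.\ B {\bf 202} (1982) 253.

\bibitem{KS1} T.~Kuroki and F.~Sugino, ``Spontaneous supersymmetry breaking in large-$N$ matrix models with slowly varying potential,'' Nucl.\ Phys.\ B {\bf 830} (2010) 434 [{\tt arXiv:0909.3952}].

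\bibitem{KS2} T.~Kuroki and F.~Sugino, ``Spontaneous supersymmetry breaking in matrix models from the viewpoints of localization and Nicolai mapping,'' {\tt arXiv:1009.6097}.

\bibitem{Nicolai} H.~Nicolai, ``On a new characterization of scalar supersymmetric theories,'' Phys.\ Lett.\ B {\bf 89} (1980) 341.

\bibitem{KS3} T.~Kuroki and F.~Sugino, ``New critical behavior in a supersymmetric double-well matrix model,'' Nucl.\ Phys.\ B {\bf 867} (2013) 448 [{\tt arXiv:1208.3263}].

\bibitem{EKSS} M.~G.~Endres, T.~Kuroki, F.~Sugino and H.~Suzuki, ``SUSY breaking by nonperturbative dynamics in a matrix model for 2D type IIA superstrings,'' {\tt arXiv:1308.3306}.

\bibitem{NS} S.~M.~Nishigaki and F.~Sugino, ``Tracy-Widom distribution as instanton sum of 2D IIA superstrings,'' JHEP {\bf 1409} (2014) 104 [{\tt arXiv:1405.1633}].

\bibitem{KS4} T.~Kuroki and F.~Sugino, {\tt arXiv:1609.01628} and {\tt arXiv:1901.10349}; T.~Kuroki, {\tt arXiv:2004.13346}.

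\bibitem{DM} D.~S.~Dean and S.~N.~Majumdar, ``Large deviations of extreme eigenvalues of random matrices,'' Phys.\ Rev.\ Lett.\ {\bf 97} (2006) 160201 [{\tt arXiv:cond-mat/0609651}].

\bibitem{Wegner} F.~Wegner, ``Bounds on the density of states in disordered systems,'' Z.\ Phys.\ B {\bf 44} (1981) 9.

\bibitem{BAG} G.~Ben Arous and A.~Guionnet, ``Large deviations for Wigner's law and Voiculescu's non-commutative entropy,'' Probab.\ Theory Relat.\ Fields {\bf 108} (1997) 517.

\bibitem{BLTW} T.~Bloom, N.~Levenberg, V.~Totik and F.~Wielonsky, ``Modified logarithmic potential theory and applications,'' {\tt arXiv:1502.06925}; R.~Butez, {\tt arXiv:1602.07201}.

\bibitem{Levin} B.~Ya.~Levin, {\it Lectures on Entire Functions}, AMS (1996).

\bibitem{Loomis} L.~H.~Loomis, ``A note on the Hilbert transform,'' Bull.\ Amer.\ Math.\ Soc.\ {\bf 52} (1946) 1082.

\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}, Springer (1966), chapter II, section 6.

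\bibitem{ST} E.~B.~Saff and V.~Totik, {\it Logarithmic Potentials with External Fields}, Springer (1997).
}
\end{thebibliography}

\end{document}
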